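\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Sensor fusion spectra without local laws]{On the edge eigenvalues of
kernel-based sensor fusion matrices: a proof without local laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ding and Wu on the leading eigenvalues
of nonparametric canonical correlation analysis (NCCA) and alternating
diffusion (AD) for two independent high dimensional Gaussian datasets.
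Slepian's inequality and the positivity of Wick's formula take the place of
local laws. We keep the original assumptions, including a kernel that is only
twice continuously differentiable, and improve the rate $n^{-1/9}$ to
$n^{-\alpha}$ for every $\alpha<1/6$. The original statement needs one
correction: for some admissible kernels the third eigenvalue is an outlier. We
prove the conclusion from the fourth eigenvalue on for all admissible kernels,
and from the third or the second on under explicit conditions that cover the
Gaussian kernel.
\end{abstract}
\maketitle

\section{Introduction}

Sensor fusion seeks the information shared by several simultaneous recordings
of one system. Two kernel methods for this task, NCCA \cite{MWL} and AD
\cite{LeT}, form a transition matrix for each sensor and examine the spectrum
of a product of the two. To interpret that spectrum one has to know what it
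looks like when both sensors record noise. Ding and Wu \cite{DW1} studied this
question in high dimensions and related the leading eigenvalues to the edge of
a free multiplicative convolution. The purpose of this paper is to derive their
result from classical Gaussian inequalities.

\subsection{The NCCA and AD matrices}
Given $x_1,\dots,x_n\in\R^{p_1}$ and a kernel $f$, put
\[
W_x(i,j)=f(|x_i-x_j|^2),\qquad D_x=\operatorname{diag}(W_x\one),\qquad
A_x=D_x^{-1}W_x,
\]
where $\one$ is the all-ones vector. Define $A_y$ in the same way from
$y_1,\dots,y_n\in\R^{p_2}$. The NCCA matrix is $S_{xy}=A_xA_y^\top$ and the AD
matrix is $A_{xy}=A_xA_y$. Their eigenvalues can be complex. As in \cite{DW1},
we list eigenvalues $\lambda_1,\lambda_2,\dots$ by decreasing real part.

\subsection{The null model}\label{sec:model}
The vectors $x_i\sim\mathcal N(0,I/p_1)$ and $y_i\sim\mathcal N(0,I/p_2)$ are
all independent. The ratios $c_k=n/p_k$ lie in $[\gamma,\gamma^{-1}]$ for a
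fixed $\gamma>0$ and need not converge. The kernel is decreasing and $C^2$, with
\[
a:=f(2)>0,\qquad \beta:=-2f'(2)>0,\qquad \varsigma:=f(0)+2f'(2)-f(2)>0 .
\]
These are the assumptions of \cite{DW1}, where $\beta>0$ is implicit because
$\beta$ is the scale of a Marchenko--Pastur law.

Let $X$ have columns $x_i$, and let $\nu_x$ be the shifted Marchenko--Pastur
law of ratio $c_1$ that describes $\varsigma I+\beta X^\top X$. Define $\nu_y$
likewise, set $\nu_{xy}=\nu_x\boxtimes\nu_y$, and let $\gamma_{\nu_{xy}}(1)$ be
the upper $\frac1{2n}$-quantile of $\nu_{xy}$. The main theorem of
\cite[Section 3.2]{DW1} asserts that for fixed $L$, with probability
$1-O(n^{-1/2})$,
\begin{equation}\label{eq:DW}
\bigl|\lambda_i(n^2S_{xy})-\gamma_{\nu_{xy}}(1)/f(2)^2\bigr|\le Cn^{-1/9},
\qquad 3\le i\le L,
\end{equation}
and that the same holds for $A_{xy}$.

\subsection{Contribution and related results}
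The argument in \cite{DW1} uses local laws for sample covariance matrices, the
Helffer--Sj\"ostrand formula, a stability analysis of subordination functions,
and a local law for Haar-conjugated products modeled on \cite{BES}. A local law
of the last kind is proved in \cite{DJ}. The sequel \cite{DW2} applies it to the
Gaussian kernel with $c_1,c_2$ away from $1$, and in the noise regime obtains
the better rate $n^{-1/2+\epsilon}$ for $i>8$. Quantitative strong convergence
theorems \cite{BCSvH,CGvH} offer another way to control the extreme eigenvalues
of Gaussian matrix products.

We use none of these results. Our first contribution is a direct proof, in
which the edge is located by applying Slepian's inequality twice and
multiplying two low rank perturbations of scalar matrices. Our second
contribution is to correct the range of indices in \eqref{eq:DW}. The vector
$\psi=(|x_i|^2-1)_{i\le n}$ has $|\psi|^2=2c_1+o(1)$, whereas \cite{DW1} treats
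$|\psi|^2$ as negligible. Each sensor therefore carries a rank-one term of
order one, which can create an outlier.

Several of the ideas have earlier sources. Taylor expansion of kernel matrices
is due to El Karoui \cite{EK}. Couillet and Benaych-Georges \cite{CBG} removed
the trivial eigenvector and found a $\psi\psi^\top$ term for a single sensor.
We bound the Taylor remainder by concentration and a net, in the manner of
\cite{LLC}. The Gaussian processes we compare are Gordon's \cite{Gor}; see also
\cite{DS}. Collins and Yamagishi \cite{CY} recently used Gaussian comparison to
bound the edges of matrix-valued GUE sums by their free counterparts, and
theirs is the closest work in method. Variational formulas for free edges
appear in \cite{Leh,MS}. Positivity of the Wick expansion is folklore. Our
treatment of low rank terms follows the idea of \cite{BGN}, and non-normality
is handled by an inequality of Kahan \cite{Kah}.

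\subsection{Notation and organization}
We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, operator
and Frobenius norms, and $\preceq$ for the semidefinite order. Constants
$c,C>0$ depend only on $f$, $\gamma$ and the parameters $\tau,\alpha$ fixed
below, and $n$ is large. An event holds \emph{with high probability} (w.h.p.)
if it fails with probability $O(n^{-b})$ for every fixed $b$. We write
$\xi\prec y$ if $|\xi|\le n^\epsilon y$ w.h.p.\ for every fixed $\epsilon>0$,
and $O_\prec(y)$ for a scalar, vector or matrix whose norm is $\prec y$. Such
bounds survive unions over polynomially many indices. Every $o(1)$ is bounded
by a deterministic null sequence.

Section \ref{sec:back} lists the standard facts we use, and Section
\ref{sec:main} states the results. Section \ref{sec:proof} deduces the theorem
from four lemmata, and Section \ref{sec:disc} is a discussion. The lemmata and
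the counterexample are proved in Appendices \ref{app:red}--\ref{app:ex}.

\section{Background}\label{sec:back}

\subsection{Gaussian inequalities}
See \cite{LT,Ver} for the following.

(G1) If $V$ has independent centered Gaussian entries of variance at most $1/p$
and $h$ is $\Lambda$-Lipschitz for $\|\cdot\|_F$, then
$\E e^{s(h(V)-\E h(V))}\le e^{s^2\Lambda^2/2p}$ for all real $s$. If $p$ and
the dimensions of $V$ are comparable to $n$, then $\PP(\|V\|>C)\le e^{-n}$. A
$\Lambda$-Lipschitz function of a uniform point on a unit sphere of dimension
comparable to $n$ is within $O_\prec(\Lambda n^{-1/2})$ of its mean.

(G2) (Slepian) Let $(\mathsf X_i)$ and $(\mathsf Y_i)$ be countable centered
Gaussian families with $\E\mathsf X_i^2=\E\mathsf Y_i^2$ and
$\E\mathsf X_i\mathsf X_j\ge\E\mathsf Y_i\mathsf Y_j$. Then
$\PP(\exists i:\mathsf X_i>b_i)\le\PP(\exists i:\mathsf Y_i>b_i)$ for all real
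numbers $b_i$.

\subsection{Free multiplicative convolution}
We need only two facts \cite{HP,NS}. From now on,
\begin{equation}\label{eq:K}
K_k=\varsigma I+\beta Z_k^\top Z_k,\qquad k=1,2,
\end{equation}
where $Z_1,Z_2$ are independent and $Z_k$ is $p_k\times d$ with i.i.d.\
$\mathcal N(0,1/p_k)$ entries.

(F1) For fixed $m$, if $d\to\infty$ and $d/p_k\to c_k$, then
$d^{-1}\E\tr(K_1K_2)^m\to\int x^m\,d\nu_{xy}$.

(F2) For a probability measure $\mu$ with compact support in $(0,\infty)$, let
$t_\mu(z)=\int\frac{x}{z-x}\,d\mu(x)$. Its $S$-transform is defined by
$z=(1+1/t)/S_\mu(t)$ at $t=t_\mu(z)$, for large $z$. One has
$S_{\mu\boxtimes\nu}=S_\mu S_\nu$. The $R$-transform of $\nu_x$ is
$R(g)=\varsigma+\beta/(1-\beta c_1g)$, that is,
$g=\int(z-x)^{-1}d\nu_x(x)$ solves $z=1/g+R(g)$ for large $z$. The same holds
for $\nu_y$ with $c_2$.

\subsection{Matrix inequalities}

(M1) For positive definite $A,B$, the product $AB$ is similar to both
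$B^{1/2}AB^{1/2}$ and $A^{1/2}BA^{1/2}$. So $\lambda_i(AB)$ is monotone in each
factor, and eigenvalues interlace under a rank-one change of a factor.
Moreover $\lambda_1(AB)\le z$ is equivalent to $A\preceq zB^{-1}$, and also to
$B\preceq zA^{-1}$.

(M2) Let $H$ be symmetric. If a line or circle has distance greater than
$\|\Delta\|$ from the spectrum of $H$, then $H$ and $H+\Delta$ have equally many
eigenvalues on each side of it. Indeed, no eigenvalue of $H+s\Delta$ meets it
for $0\le s\le1$.

(M3) (Kahan \cite{Kah}) For symmetric $H$ and arbitrary $\Delta$,
\[
\sum_i\bigl(\Re\lambda_i(H+\Delta)-\lambda_i(H)\bigr)^2\le4\|\Delta\|_F^2 .
\]
To see this, take a Schur form $U^*(H+\Delta)U=\Lambda+N$, with $\Lambda$
diagonal and $N$ strictly upper triangular. Comparing anti-Hermitian parts gives
$\|N+N^*\|_F=\|N-N^*\|_F\le2\|\Delta\|_F$. Comparing Hermitian parts then gives
$\|U^*HU-\Re\Lambda\|_F\le2\|\Delta\|_F$, and the Hoffman--Wielandt inequality
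applies.

\section{Main results}\label{sec:main}

\subsection{Edge eigenvalues of the NCCA and AD matrices}
The map $\theta\mapsto\theta(\varsigma+\beta/(1-\theta))$ is an analytic
diffeomorphism from $(0,1)$ onto $(0,\infty)$. For $t>0$ we can therefore define
$\theta_k(t)\in(0,1)$ and $r_k(t)$ by
\begin{equation}\label{eq:theta}
r_k=\varsigma+\frac{\beta}{1-\theta_k},\qquad \theta_kr_k=\beta c_kt .
\end{equation}
Put
\[
\Phi(t)=\Bigl(1+\frac1t\Bigr)r_1(t)r_2(t),\qquad
\lambda_+=\min_{t>0}\Phi(t)=\Phi(t_*),\qquad \omega_k=\frac{r_k(t_*)}{t_*},
\]
where $t_*$ is the smallest minimizer. We have
$\Phi(t)\ge\max(\varsigma^2/t,\beta^2c_1c_2t^2)$ and $\Phi(1)\le C$. Hence
$\{\Phi\le\lambda_++1\}$ lies in a compact interval $J\subset(0,\infty)$
independent of $n$. In particular $\lambda_+$, $\omega_k$, $\theta_k(t_*)$ and
$1-\theta_k(t_*)$ all lie in $[c,C]$.

Fix $\tau\in(0,1)$ and define
\[
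\kappa=f''(2)-\frac{f'(2)^2}{f(2)},\qquad
q=\#\bigl\{k\in\{1,2\}:\ 2\kappa c_k>(1-\tau)\omega_k\bigr\}.
\]

\begin{theorem}\label{thm:main}
Assume the model of Section \ref{sec:model} and fix $0<\alpha<1/6$. With high
probability,
\[
\bigl|\lambda_i(n^2S_{xy})-\gamma_{\nu_{xy}}(1)/f(2)^2\bigr|\le Cn^{-\alpha}
\qquad\text{for all }q+2\le i\le n^{1/3}.
\]
The same holds for $A_{xy}$.
\end{theorem}

Taking $\alpha=1/9$ gives \eqref{eq:DW} for $4\le i\le L$ with no further
assumption, and for $3\le i\le L$ whenever $q\le1$. In the remaining case, $i=3$
and $q=2$, the assertion \eqref{eq:DW} is false in general.

\begin{proposition}\label{prop:ex}
Let $p_1=p_2=n$ and $f(x)=1+e^{40-20x}$. The assumptions of Section
\ref{sec:model} hold, and w.h.p.\
$\Re\lambda_3(n^2S_{xy})\ge\gamma_{\nu_{xy}}(1)/f(2)^2+1/4$. The same holds for
$A_{xy}$.
\end{proposition}

\begin{remark}
Since $\beta c_k=\theta_k(t_*)\omega_k\le(1-c)\omega_k$, every kernel with
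$\kappa\le|f'(2)|$ has $q=0$ once $\tau$ is small. The Gaussian kernel has
$\kappa=0$. For these kernels the theorem also covers $\lambda_2$, whose limit
was left as a conjecture in \cite[Section 3.2]{DW1}.
\end{remark}

\subsection{Proof strategy}
Removing the trivial eigenvalue leaves $(K_1+P_1)(K_2+P_2)$ plus a small error,
where the $P_k$ have bounded Frobenius norm and are independent of $K_1,K_2$.
For upper bounds, Slepian's inequality lets us replace $K_k$ by
$r_k(I+t^{-1}e_ke_k^\top)$, with nearly orthogonal unit vectors $e_1,e_2$. The
product of these two matrices visibly has norm about $\Phi(t)$. For lower
bounds, Wick's formula shows that the expected moments of $K_1K_2$ dominate the
free moments, which forces many eigenvalues up to $\lambda_+$. By (M3), the
$P_k$ and the error can move only a few of them. Finally, rotation invariance
shows that the $P_k$ create at most $q$ outliers.

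\section{Proof of the main theorem}\label{sec:proof}

From here on $d=n-1$ in \eqref{eq:K}, $\delta=n^{-\alpha}$, and
$H=K_2^{1/2}K_1K_2^{1/2}$. By (G1), $\varsigma I\preceq K_k\preceq CI$ w.h.p.

\subsection{Four lemmata}

\begin{lemma}[Reduction]\label{lem:red}
W.h.p.\ the spectrum of $a^2n^2S_{xy}$ consists of one eigenvalue
$a^2n^2+O_\prec(n)$ together with the spectrum of
\begin{equation}\label{eq:M}
M=(K_1+P_1)(K_2+P_2)+E,\qquad \|E\|\prec n^{-1/2}.
\end{equation}
Here $P_k=\kappa\phi_k\phi_k^\top+Q_k$ with $Q_k$ symmetric, and
\begin{enumerate}
\item[(i)] $Z_1$, $Z_2$, $(\phi_1,Q_1)$, $(\phi_2,Q_2)$ are independent;
\item[(ii)] w.h.p.\ $|\phi_k|^2=2c_k+o(1)$ and $\|Q_k\|_F=o(1)$;
\item[(iii)] $|\phi_k^\top v|+|Q_kv|\prec n^{-1/2}$, uniformly over
deterministic unit vectors $v$.
\end{enumerate}
The same holds for $A_{xy}$, with a different $E$.
\end{lemma}

\begin{lemma}[Upper bound]\label{lem:up}
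Let $z_0=\lambda_++n^{-1/3}$ and
\[
g_1(z)=\tfrac1d\tr(zK_2^{-1}-K_1)^{-1},\qquad
g_2(z)=\tfrac1d\tr(zK_1^{-1}-K_2)^{-1}.
\]
W.h.p.\ $\lambda_1(H)\le z_0$, and $g_k(z)\le1/\omega_k$ for all real $z>z_0$
and $k=1,2$.
\end{lemma}

\begin{lemma}[Lower bound]\label{lem:low}
We have $\lambda_+-Cn^{-1/3}\le\gamma_{\nu_{xy}}(1)\le\lambda_+$. For
$j=\lceil2n^{1/3}\rceil$, w.h.p.\
$\lambda_j(H)\ge\lambda_+-Cn^{-1/6}\log n$.
\end{lemma}

\begin{lemma}[Absence of outliers]\label{lem:out}
Let $M$ be as in \eqref{eq:M}, where now $P_1,P_2$ are any symmetric matrices,
jointly independent of $(Z_1,Z_2)$, with $\|P_k\|_F\le C$ w.h.p.\ and
$\|P_1P_2\|\prec n^{-1/2}$.
\begin{enumerate}
\item[(a)] W.h.p.\ every eigenvalue $z$ of $M$ has $|\Im z|<\delta$.
\item[(b)] If $\lambda_1(P_k)\le(1-\tau/2)\omega_k$ w.h.p.\ for $k=1,2$, then
w.h.p.\ every eigenvalue $z$ of $M$ has $\Re z<\lambda_++\delta$.
\end{enumerate}
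\end{lemma}

\subsection{Proof of Theorem \ref{thm:main}}
All statements below hold w.h.p. By Lemma \ref{lem:red} and the first part of
Lemma \ref{lem:low}, it suffices to show
\[
|\lambda_i(M)-\lambda_+|\le7\delta,\qquad q+1\le i\le n^{1/3}.
\]

\emph{Imaginary parts.} Condition on $P_1$ and apply Lemma \ref{lem:red}(iii)
with $k=2$ to its columns. This gives $\|P_2P_1\|_F\prec n^{-1/2}$, and the same
is true if either or both of the $P_k$ are replaced by $Q_k$. Lemma
\ref{lem:out}(a) now gives $|\Im\lambda_i(M)|<\delta$ for all $i$.

\emph{Real parts, from above.} If $\kappa\le0$, then $\lambda_1(P_k)\le o(1)$
and Lemma \ref{lem:out}(b) gives $\Re\lambda_1(M)<\lambda_++\delta$.

Suppose $\kappa>0$, so that $B_k:=K_k+P_k\succeq\frac\varsigma2I$. Replace $P_k$
by $Q_k$ for each of the $q$ indices with $2\kappa c_k>(1-\tau)\omega_k$. The
two factors remain positive definite, and by Lemma \ref{lem:red}(ii) the new
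pair satisfies the hypothesis of Lemma \ref{lem:out}(b). That lemma with $E=0$,
followed by interlacing, gives
\begin{equation}\label{eq:interlace}
\lambda_{q+1}(B_1B_2)<\lambda_++\delta .
\end{equation}
As $q\le2$, one of the three lines $\Re z=\lambda_++s\delta$, $s=2,4,6$, has
distance at least $\delta$ from the spectrum of $B_1B_2$. Since $M$ is similar
to $B_2^{1/2}B_1B_2^{1/2}+O_\prec(n^{-1/2})$, (M2) yields
$\Re\lambda_{q+1}(M)\le\lambda_++6\delta$.

\emph{Real parts, from below.} Write $K_2^{1/2}MK_2^{-1/2}=H+\Delta$. Then
\[
\|\Delta\|_F\le C\bigl(\|P_1\|_F+\|P_2\|_F+\sqrt n\,\|E\|\bigr)\prec1 .
\]
Let $i_0=\lfloor n^{1/3}\rfloor$ and $j=\lceil2n^{1/3}\rceil$. If
$\Re\lambda_{i_0}(M)<\lambda_j(H)-\delta$, then each index $i_0\le i\le j$
contributes at least $\delta^2$ to the sum in (M3), so
$4\|\Delta\|_F^2\ge n^{1/3-2\alpha}$. This is impossible because $\alpha<1/6$.
By Lemma \ref{lem:low}, therefore, $\Re\lambda_{i_0}(M)\ge\lambda_+-2\delta$.
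\qed

\section{Discussion}\label{sec:disc}

For the Gaussian kernel the proof is shorter still. There $\kappa=0$, and
smoothness turns the $o(1)$ bound on $Q_k$ in Appendix \ref{app:red} into
$O_\prec(n^{-1/2})$. Thus $M=K_1K_2+O_\prec(n^{-1/2})$, and Lemma \ref{lem:out}
is not needed. That lemma is what allows kernels that are merely $C^2$, for
which $Q_k$ may vanish arbitrarily slowly, and kernels for which $K_k+P_k$ is
indefinite.

We have not optimized the exponent $1/6$. We expect that $2\kappa c_k=\omega_k$
is the exact threshold at which the $k$-th sensor creates an outlier, but we
have proved only the absence of outliers below it, together with the example in
Proposition \ref{prop:ex}. The rigidity estimates of \cite{DW1} for a single
affinity matrix play no role here and are not reproved.

\appendix

\section{Proof of Lemma \ref{lem:red}}\label{app:red}

In Steps 1--3 we treat one sensor and drop its index. Put $\psi_i=|x_i|^2-1$,
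$\ell=n^{-1/2}\log n$ and $\Pi=I-\one\one^\top/n$. By Bernstein's inequality,
w.h.p.\ all $|\psi_i|$ and all $|x_i^\top x_j|$, $i\ne j$, are at most $\ell/4$.
The variables $\sqrt p\,\psi_i$ are i.i.d.\ and centered, with variance $2$ and
bounded moments of every order. Markov's inequality for high moments therefore
gives, w.h.p.,
\begin{equation}\label{eq:psi}
|\Pi\psi|^2=2n/p+o(1),\qquad |\psi|\le C,\qquad \sum_i\psi_i^4\le C/n .
\end{equation}
It also gives $\psi^\top v\prec n^{-1/2}$ for deterministic unit vectors $v$.

\emph{Step 1: linearization.} Let $\rho(s)=f(2+s)-f(2)-f'(2)s$ for $|s|\le\ell$,
and extend $\rho$ continuously by constants. Then $|\rho|\le C\ell^2$, and
$\rho$ is $C\ell$-Lipschitz. For a $p\times n$ matrix $V$ with columns $v_i$,
let $\Xi(V)$ have zero diagonal and off-diagonal entries
$\rho(\psi_i+\psi_j-2v_i^\top v_j)$. Checking diagonal and off-diagonal entries
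separately, we have w.h.p.
\[
W=a\one\one^\top+f'(2)(\psi\one^\top+\one\psi^\top)+\widetilde W,\qquad
\widetilde W=\varsigma I+\beta X^\top X+\Xi(X).
\]

To decouple $X$ from $\psi$, resample the lengths. Let
$\tilde x_i=\chi_ix_i/|x_i|$, where the $\chi_i$ are fresh independent copies of
$|x_1|$. The matrix $\tilde X$ has the law of $X$ and is independent of $\psi$,
and $X$ equals $\tilde X$ times a diagonal matrix $I+O_\prec(n^{-1/2})$. Hence
$X^\top X=\tilde X^\top\tilde X+O_\prec(n^{-1/2})$, and
$x_i^\top x_j-\tilde x_i^\top\tilde x_j\prec n^{-1}$ for $i\ne j$. The entries
of $\Xi(X)-\Xi(\tilde X)$ are thus $O_\prec(n^{-3/2})$, and its norm is
$O_\prec(n^{-1/2})$.

Now condition on $\psi$. On the convex set $\mathcal C=\{\|V\|\le C\}$,
\[
\|\Xi(V)-\Xi(V')\|_F\le C\ell\,\|V^\top V-V'^\top V'\|_F\le C\ell\,\|V-V'\|_F .
\]
Let $\mathcal P$ be the nearest-point projection onto $\mathcal C$ for
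$\|\cdot\|_F$, which is $1$-Lipschitz. For a unit vector $v$, (G1) shows that
$v^\top\Xi(\mathcal P\tilde X)v$ is within $C\ell$ of its mean, except with
probability $20^{-n}$. A union bound over a $\frac14$-net of at most $9^n$
points shows that $\Xi(\mathcal P\tilde X)$ is w.h.p.\ within $C\ell$ of its
mean in operator norm. We may remove $\mathcal P$, since
$\PP(\tilde X\notin\mathcal C)\le e^{-n}$ and $\|\Xi\|\le Cn\ell^2$. Up to a
diagonal matrix of norm $O(\ell^2)$, the mean of $\Xi(\tilde X)$ is the matrix
$F$ with entries
\[
F_{ij}=\E[\rho(\psi_i+\psi_j+\vartheta)\mid\psi],\qquad
\vartheta=-2\tilde x_1^\top\tilde x_2 .
\]
In summary,
\[
\widetilde W=\varsigma I+\beta\tilde X^\top\tilde X+F+O_\prec(n^{-1/2}),\qquad
\|\widetilde W\|\prec1 .
\]

\emph{Step 2: the matrix $F$.} Put $\phi=\Pi\psi$ and
$Q=\Pi(F-f''(2)\psi\psi^\top)\Pi$. The variable $\vartheta$ is centered, has
variance $4/p$, and satisfies $|\vartheta|\le\ell/2$ w.h.p. Also
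$\rho(s)=(\frac12f''(2)+o(1))s^2$ for $|s|\le\ell$. So w.h.p.
\[
F_{ij}=\tfrac12f''(2)\bigl[(\psi_i+\psi_j)^2+4/p\bigr]
+o(1)\,(\psi_i^2+\psi_j^2+1/p).
\]
Multiplying by $\Pi$ on both sides removes the terms that depend on at most one
index. Thus $\|Q\|_F=o(1)$ by \eqref{eq:psi}, which proves (ii).

Let $v\perp\one$ be a deterministic unit vector. Given $\psi_i$, the entries
$F_{ij}$, $j\ne i$, are i.i.d.\ and bounded by $C\ell^2$, while
$\sum_{j\ne i}v_j=-v_i$. Hoeffding's inequality gives $(Fv)_i\prec n^{-1}$, so
$|Fv|\prec n^{-1/2}$. Together with $\psi^\top v\prec n^{-1/2}$, this proves
(iii).

\emph{Step 3: normalization.} Identify $\one^\perp$ with $\R^d$ by a fixed
orthonormal basis, and let $Z$ be the restriction of $\tilde X$ to $\one^\perp$.
Then $Z$ has i.i.d.\ $\mathcal N(0,1/p)$ entries and is independent of
$(\phi,Q)$, which gives (i).

The off-diagonal entries of $W$ are $a+O_\prec(n^{-1/2})$. Using this and Step 1,
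\[
D=n\bigl(aI+O_\prec(n^{-1/2})\bigr),\qquad
\Pi W\one=nf'(2)\phi+O_\prec(\sqrt n).
\]
Put $w=W\one/(\one^\top W\one)$ and $W^\circ=W-(W\one)w^\top$. Then
$|\Pi w|\prec n^{-1}$. The matrix $W^\circ$ is symmetric and annihilates
$\one$, so
\[
W^\circ=\Pi W^\circ\Pi
=\Pi\widetilde W\Pi-\frac{f'(2)^2}{a}\phi\phi^\top+O_\prec(n^{-1/2}).
\]
On $\one^\perp$ this equals $K+\kappa\phi\phi^\top+Q+O_\prec(n^{-1/2})$.
Finally, $A=\one w^\top+D^{-1}W^\circ$ and $A\one=\one$. In the orthogonal
decomposition $\R\one\oplus\one^\perp$, the two sensors therefore give
\[
anA_x=\begin{pmatrix}an&u_1^\top\\0&C_1\end{pmatrix},\qquad
anA_y=\begin{pmatrix}an&u_2^\top\\0&C_2\end{pmatrix},
\]
where $|u_k|\prec\sqrt n$ and $C_k=K_k+P_k+O_\prec(n^{-1/2})$.

\emph{Step 4: the products.} For AD the product is block triangular, and we take
$M=C_1C_2$. For NCCA,
\[
a^2n^2S_{xy}=\begin{pmatrix}a^2n^2+u_1^\top u_2&(C_2u_1)^\top\\
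C_1u_2&C_1C_2^\top\end{pmatrix}
=\begin{pmatrix}a^2n^2&0\\0&0\end{pmatrix}+O_\prec(n).
\]
By (M2) there is a simple real eigenvalue $\lambda=a^2n^2+O_\prec(n)$. Its
eigenvector is $(1,h)$, where
$h=(\lambda-C_1C_2^\top)^{-1}C_1u_2=O_\prec(n^{-3/2})$. Conjugation by
$\bigl(\begin{smallmatrix}1&0\\h&I\end{smallmatrix}\bigr)$ makes the matrix
block triangular, with diagonal blocks $\lambda$ and
\[
M=C_1C_2^\top-h(C_2u_1)^\top=C_1C_2^\top+O_\prec(n^{-1}).
\]
In both cases $M$ has the form \eqref{eq:M}. \qed

\section{Proof of Lemma \ref{lem:up}}\label{app:up}

\emph{Step 1: a comparison.} Let $Z\in\R^{p\times d}$, $\xi\in\R^d$ and
$\zeta\in\R^p$ have independent $\mathcal N(0,1/p)$ entries. We claim that for
every symmetric $\Sigma$ and every $\theta\in(0,1)$,
\begin{equation}\label{eq:slep}
\PP\bigl(Z^\top Z\not\preceq\Sigma\bigr)\le
2\,\PP\Bigl(\frac{|\zeta|^2}{1-\theta}I+\frac{\xi\xi^\top}{\theta}
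\not\preceq\Sigma\Bigr).
\end{equation}
Take an independent $\xi_0\sim\mathcal N(0,1/p)$. For $u\in\R^p$ and unit
$v\in\R^d$, set
\[
\mathsf X_{u,v}=u^\top Zv+\xi_0|u|,\qquad
\mathsf Y_{u,v}=|u|\,\xi^\top v+\zeta^\top u,\qquad
b_{u,v}=\tfrac12(|u|^2+v^\top\Sigma v).
\]
Then
\[
\E\mathsf X_{u,v}\mathsf X_{u',v'}-\E\mathsf Y_{u,v}\mathsf Y_{u',v'}
=p^{-1}(|u||u'|-u^\top u')(1-v^\top v')\ge0,
\]
with equality when $(u,v)=(u',v')$. So (G2) applies, on a countable dense set of
indices and hence on all of them.

If $|Zv|^2>v^\top\Sigma v$ and $\xi_0\ge0$, then $\mathsf X_{u,v}>b_{u,v}$ at
$u=Zv$. The independent event $\xi_0\ge0$ accounts for the factor $2$. On the
other side, $\mathsf Y_{u,v}>b_{u,v}$ implies
\[
v^\top\Sigma v<2|u|\bigl(|\xi^\top v|+|\zeta|\bigr)-|u|^2
\le\bigl(|\xi^\top v|+|\zeta|\bigr)^2
\le\frac{(\xi^\top v)^2}{\theta}+\frac{|\zeta|^2}{1-\theta}.
\]
This proves \eqref{eq:slep}.

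\emph{Step 2: applying it twice.} Evaluate $\theta_k$ and $r_k$ at $t_*$. With
independent pairs $(\xi_k,\zeta_k)$ as above, put $e_k=\xi_k/|\xi_k|$ and
\[
\widehat K_k=\Bigl(\varsigma+\frac{\beta|\zeta_k|^2}{1-\theta_k}\Bigr)I
+\frac{\beta}{\theta_k}\xi_k\xi_k^\top
=r_k\bigl(I+t_*^{-1}e_ke_k^\top\bigr)+O_\prec(n^{-1/2}).
\]
The second equality follows from \eqref{eq:theta}, because $|\zeta_k|^2$ and
$|\xi_k|^2$ equal $1$ and $c_k$ up to $O_\prec(n^{-1/2})$.

Fix a unit vector $u\in\R^d$. By (M1) we may apply \eqref{eq:slep} first to
$Z_1$ given $Z_2$, and then to $Z_2$ given $\widehat K_1$. This yields
\[
\PP\bigl(\lambda_1((K_1+\omega_1uu^\top)K_2)>z_0\bigr)\le
4\,\PP\bigl(\lambda_1((\widehat K_1+\omega_1uu^\top)\widehat K_2)>z_0\bigr).
\]
The unit vectors $u,e_1,e_2$ have pairwise inner products $O_\prec(n^{-1/2})$,
and $\omega_1=r_1/t_*$. Hence
\[
(\widehat K_1+\omega_1uu^\top)\widehat K_2
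=r_1r_2\bigl(I+t_*^{-1}(uu^\top+e_1e_1^\top+e_2e_2^\top)\bigr)
+O_\prec(n^{-1/2}),
\]
whose norm is $\Phi(t_*)+O_\prec(n^{-1/2})$, and so is below $z_0$ w.h.p.

Therefore $z_0K_2^{-1}-K_1\succeq\omega_1uu^\top$ w.h.p., simultaneously for all
$d$ coordinate vectors $u$. In particular $\lambda_1(H)\le z_0$. For $z>z_0$,
the matrix $T=zK_2^{-1}-K_1$ is positive definite, and testing
$T\succeq\omega_1uu^\top$ on $T^{-1}u$ gives $u^\top T^{-1}u\le1/\omega_1$.
Averaging over $u$ gives $g_1(z)\le1/\omega_1$. The bound on $g_2$ is symmetric.
\qed

\section{Proof of Lemma \ref{lem:low}}\label{app:low}

Write $\nu=\nu_{xy}$.

\emph{Step 1: mass near the edge.} Replace $(n,p_1,p_2)$ by $(Nn,Np_1,Np_2)$,
which changes neither $\nu$ nor $\lambda_+$, and let $N\to\infty$. By (F1) the
expected spectral distribution of $H$ converges to $\nu$. Lemma \ref{lem:up}
then shows that $\nu$ is supported in $[0,\lambda_+]$.

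In (F2) we have $t_{\nu_x}=zg-1=gR(g)$, and so $S_{\nu_x}=1/R(g)$. With
$\theta=\beta c_1g$, these are the equations \eqref{eq:theta}, and they say that
$S_{\nu_x}=1/r_1$. Likewise $S_{\nu_y}=1/r_2$. Hence
\[
\Phi(t_\nu(z))=z
\]
for large $z$, and by analyticity for all $z>\lambda_+$.

Let $z=\lambda_++\eta$ with $0<\eta\le1$, so that $t_\nu(z)\in J$. The function
$\Phi-\lambda_+$ is nonnegative, and its first two derivatives are bounded near
$J$, uniformly in $c_1,c_2$. For $t\in J$ and $|s|\le c$ we thus have
$0\le\Phi(t)-\lambda_++s\Phi'(t)+Cs^2$. Choosing $s=-\Phi'(t)/2C$ with $C$ large
gives $\Phi'(t)^2\le4C(\Phi(t)-\lambda_+)$. Since
$\Phi'(t_\nu(z))\,t_\nu'(z)=1$, it follows that for $0<y\le1$,
\[
\frac{c}{\sqrt\eta}\le|t_\nu'(z)|=\int\frac{x\,d\nu(x)}{(z-x)^2}
\le\frac{\lambda_+}{\eta^2}\,\nu([\lambda_+-y,\lambda_+])+\frac{t_\nu(z)}{y}.
\]
Take $\eta$ to be a small constant times $y^2$. The last term is then at most
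half of the left side, and we obtain
\begin{equation}\label{eq:mass}
\nu([\lambda_+-y,\lambda_+])\ge cy^3 .
\end{equation}
With $y=Cn^{-1/3}$ this proves the claim about $\gamma_\nu(1)$.

\emph{Step 2: moments.} Let $\mathcal T_m(d,p_1,p_2)=\E\tr(K_1K_2)^m$. By Wick's
formula and $\varsigma,\beta>0$, this is a finite sum of monomials
$d^ip_1^{i_1}p_2^{i_2}$ with integer exponents and $i\le2m$, whose coefficients
are nonnegative and do not depend on the dimensions. Thus
$\mathcal T_m(Nn,Np_1,Np_2)/(Nn)$ is a Laurent polynomial in $N$ with
nonnegative coefficients. By (F1) it tends to $\int x^md\nu$ as $N\to\infty$, so
this limit is its constant term and is at most its value at $N=1$.

Take $m=\lceil n^{1/6}\rceil$ and $d=n-1$. Using \eqref{eq:mass} with $y=1/m$,
\begin{equation}\label{eq:mom}
\E\tr H^m\ge(1-1/n)^{2m}\,n\int x^m\,d\nu\ge c\,n\,m^{-3}\lambda_+^m .
\end{equation}

\emph{Step 3: concentration.} We have
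$(v^\top K_kv)^{1/2}=|(\sqrt\varsigma\,v,\sqrt\beta\,Z_kv)|$. The triangle
inequality therefore gives
\[
K_k(Z')\preceq\bigl(1+\sqrt{\beta/\varsigma}\,\|Z-Z'\|\bigr)^2K_k(Z).
\]
By (M1), each $\log\lambda_i(H)$ is a $C$-Lipschitz function of $(Z_1,Z_2)$. Let
$\mu_i$ be its mean. By (G1),
\[
\E\lambda_i(H)^m\le2e^{m\mu_i},\qquad
|\log\lambda_i(H)-\mu_i|\le n^{-1/3}\ \text{ w.h.p.}
\]
Lemma \ref{lem:up} now gives $\mu_1\le\log\lambda_++Cn^{-1/3}$, so
$e^{m\mu_1}\le2\lambda_+^m$. Since
$\tr H^m\le j\lambda_1(H)^m+n\lambda_j(H)^m$, \eqref{eq:mom} implies
\[
c\,n\,m^{-3}\lambda_+^m\le4j\lambda_+^m+2ne^{m\mu_j}.
\]
Here $nm^{-3}$ is of order $n^{1/2}$, much larger than $j$. Hence
$\mu_j\ge\log\lambda_+-Cm^{-1}\log m$, and concentration of $\log\lambda_j(H)$
finishes the proof. \qed

\section{Proof of Lemma \ref{lem:out}}\label{app:out}

W.h.p.\ $\|M\|\le C$. Let $\Omega$ be the set of $z$ with $|z|\le C$ and, in
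case (a), $|\Im z|\ge\delta$, or, in case (b), $\Re z\ge\lambda_++\delta$. We
must show that $\Omega$ contains no eigenvalue of $M$. By Lemma \ref{lem:up},
$\Omega$ has distance at least $\delta/2$ from the spectrum of $H$. So on
$\Omega$,
\[
G:=(z-K_1K_2)^{-1}=K_2^{-1/2}(z-H)^{-1}K_2^{1/2}
\quad\text{satisfies}\quad\|G\|\le C/\delta .
\]
Note that $g_1=d^{-1}\tr K_2G$ and $g_2=d^{-1}\tr GK_1$.

\emph{Step 1: a scalar bound.} Since $g_1=d^{-1}\tr K_2(z-H)^{-1}$, we can write
$g_1(z)=\sum_iw_i/(z-\lambda_i(H))$ with weights $w_i>0$. By symmetry $g_2$ has
the same form.

In case (a), this gives $|\Im g_k|\ge c\delta|g_k|$. Therefore
$|1-sg_k|\ge|\Im g_k|/|g_k|\ge c\delta$ for every real $s$. In case (b), it
gives $0\le\Re g_k(z)\le g_k(\Re z)\le1/\omega_k$, by Lemma \ref{lem:up}.
Therefore $\Re(1-sg_k)\ge\tau/2$ for every eigenvalue $s$ of $P_k$. In both
cases,
\begin{equation}\label{eq:inv}
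\|(I-g_kP_k)^{-1}\|\le C/\delta\quad\text{on }\Omega .
\end{equation}

\emph{Step 2: rotation invariance.} Let $T$ be one of $G$, $K_2G$, $GK_1$ and
$I+K_2GK_1$, at a fixed $z\in\Omega$. For deterministic real unit vectors $u,v$,
we claim that
\[
u^\top\bigl(T-d^{-1}(\tr T)I\bigr)v\prec n^{-1/2}\|T\| .
\]
The law of $T$ is invariant under orthogonal conjugation. So we may replace
$u,v$ by $Ou,Ov$, with $O$ an independent uniform orthogonal matrix, and
condition on $T$. By linearity it suffices to treat $v=u$ and $v\perp u$. In the
first case, $(Ou)^\top TOu$ is a $2\|T\|$-Lipschitz function of $Ou$ with mean
$d^{-1}\tr T$. In the second, given $Ou$, the quantity $(Ou)^\top TOv$ is a
centered linear function of the uniform unit vector $Ov\in(Ou)^\perp$. The claim
follows from (G1).

Condition on $P_1,P_2$, apply the claim to their columns, and sum the squares.
This gives
\begin{equation}\label{eq:iso}
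P_kTP_l=d^{-1}(\tr T)\,P_kP_l+O_\prec(n^{-1/2}\delta^{-1}),\qquad
k,l\in\{1,2\}.
\end{equation}
The estimate holds simultaneously on an $n^{-1}$-net of $\Omega$, and hence on
all of $\Omega$, because $\|T(z)-T(z')\|\le C\delta^{-2}|z-z'|$. When $k\ne l$,
the first term on the right is also $O_\prec(n^{-1/2}\delta^{-1})$.

\emph{Step 3: the eigenvector equation.} Suppose $Mv=zv$ with $z\in\Omega$ and
$|v|=1$. Put $w=(K_2+P_2)v$, $b_1=P_1w$ and $b_2=P_2v$. Then $|w|\le C$ and
$zv=K_1K_2v+K_1b_2+b_1+Ev$. Consequently
\begin{align*}
v&=Gb_1+GK_1b_2+GEv,\\
w&=K_2Gb_1+(I+K_2GK_1)b_2+K_2GEv .
\end{align*}
Multiply the first line by $P_2$ and the second by $P_1$, and use
\eqref{eq:iso}. We get
\[
b_k=g_kP_kb_k+O_\prec(n^{-1/2}\delta^{-1}),\qquad k=1,2 .
\]
By \eqref{eq:inv}, $|b_k|\prec n^{-1/2}\delta^{-2}$. The first line now gives
$1=|v|\prec n^{-1/2}\delta^{-3}=n^{3\alpha-1/2}$, which is impossible because
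$\alpha<1/6$. \qed

\section{Proof of Proposition \ref{prop:ex}}\label{app:ex}

Here $a=2$, $\beta=40$, $\varsigma=e^{40}-41$, $\kappa=200$ and $c_1=c_2=1$.
Evaluating $\Phi$ at the point where $\theta_1=\theta_2=\frac12$ gives
$\lambda_+\le(\varsigma+80)(\varsigma+160)$.

By Lemma \ref{lem:red}, w.h.p.\ $|\phi_k|^2=2+o(1)$, $\phi_1^\top\phi_2=o(1)$
and
\[
B_k=K_k+P_k\succeq(\varsigma-o(1))I+200\,\phi_k\phi_k^\top .
\]
Monotonicity (M1) yields
\[
\lambda_2(B_1B_2)\ge\varsigma(\varsigma+400)-o(1)\ge\lambda_++2,
\]
while \eqref{eq:interlace} gives $\lambda_3(B_1B_2)<\lambda_++\delta$. By (M2),
$M$ has two eigenvalues to the right of the line $\Re z=\lambda_++1$. Counting
the trivial eigenvalue as well, we get
$\Re\lambda_3(n^2S_{xy})\ge(\lambda_++1)/4$, and likewise for $A_{xy}$. Since
$\gamma_{\nu_{xy}}(1)\le\lambda_+$, the proposition follows. \qed

\end{document}
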